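\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\per}{per}

\title{String graphs are bi-Lipschitz equivalent to planar graphs\\ with small constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davies showed that every countable string graph $S$ admits a planar graph $G$ on the same vertex set with $\frac{1}{23660800}d_S\le d_G\le 162\,d_S$. We improve this to
\[
\frac{1}{120}\,d_S\le d_G\le 3\,d_S,
\]
with $58$ in place of $120$ when $S$ is finite.

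We also determine the optimal upper bound. For an absolute constant $C$, one can always achieve $\frac1C d_S\le d_G\le d_S+1$. So the least possible upper constant is exactly $2$. In contrast, the lower constant can never be improved beyond $\frac13$: the square of a string graph need not contain a planar spanner of bounded stretch.
\end{abstract}

\section{Introduction}

A graph is a \emph{string graph} if its vertices can be represented by path-connected sets in the plane so that two vertices are adjacent exactly when their sets intersect. The class contains all planar graphs, but also dense graphs such as cliques and complete bipartite graphs. Its metrics are nevertheless planar up to a constant factor. Write $d_G$ for distance in a graph $G$. Davies \cite{Davies} proved that for every countable string graph $S$, some planar graph $G$ on $V(S)$ satisfies
\begin{equation}\label{eq:ab}
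\frac1a\, d_S(u,v)\le d_G(u,v)\le b\, d_S(u,v)\qquad\text{for all }u,v\in V(S),
\end{equation}
with $a=23660800$ and $b=162$. The \emph{distortion} $ab$ is more than $3.8\cdot10^9$.

Independently, Chang, Conroy, Tan, and Zheng \cite{CCTZ} obtained distortion $191389$ for finite string graphs, allowing the planar graph to have edge weights and additional vertices. Georgakopoulos and Molinari \cite{GM} have since used Davies's theorem to characterize the graphs that are quasi-isometric to planar graphs. Davies, Rz\k{a}\.zewski, Spalding-Jamieson, and Walczak \cite{DRSW} showed that it has no analogue for vertex-weighted string graphs.

We study how small the constants in \eqref{eq:ab} can be. Our first result reduces the distortion to $360$, and to $174$ for finite graphs.

\begin{theorem}\label{thm:small}
For every countable string graph $S$ there is a planar graph $G$ on $V(S)$ with
\[
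\frac1{120}\,d_S\le d_G\le 3\,d_S .
\]
Moreover $d_G\le 2d_S+1$. If $S$ is finite, then $120$ can be replaced by $58$.
\end{theorem}

In the setting of \cite{CCTZ}, the same construction gives the following.

\begin{corollary}\label{cor:emulator}
For every finite string graph $S$ there is an edge-weighted planar graph $H$ with $V(S)\subseteq V(H)$ such that $d_S\le d_H\le120\,d_S$ on $V(S)$.
\end{corollary}

If \eqref{eq:ab} holds with $b<2$, then $S$ is a subgraph of $G$, which is impossible for $S=K_5$. Our second result shows that $b=2$ is attainable, in a strong form.

\begin{theorem}\label{thm:optimal}
There is a constant $C$ such that for every countable string graph $S$ there is a planar graph $G$ on $V(S)$ with
\[
\frac1C\,d_S\le d_G\le d_S+1 .
\]
In particular $d_G\le 2d_S$.
\end{theorem}

This extends beyond string graphs.

\begin{corollary}\label{cor:quasi}
If a countable graph $S$ is $(M,A)$-quasi-isometric to a countable planar graph, then the conclusion of Theorem~\ref{thm:optimal} holds for $S$, with $C$ depending only on $M$ and $A$.
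\end{corollary}

The constant $a$ behaves differently. Taking $a=1$ means that $G$ is a spanning subgraph of $S$, and this is possible for unit disk graphs (see \cite{Biniaz}). For string graphs, even $a=2$ is impossible.

\begin{theorem}\label{thm:lower}
For every $\beta$ there is a finite string graph $S$ such that no planar graph $G$ on $V(S)$ satisfies $\frac12d_S\le d_G\le\beta\, d_S$.
\end{theorem}

As distances are integers, \eqref{eq:ab} can hold for all string graphs only if $a\ge3$. We do not know whether $a=3$ is attainable. We also do not determine the optimal distortion, which for finite string graphs now lies between $6$ and $174$, and we do not compute the constant $C$.

Section~\ref{sec:prelim} reduces Theorems~\ref{thm:small} and~\ref{thm:optimal} to finding ``sketches'' of finite string graphs. Section~\ref{sec:columns} contains the main construction, and Section~\ref{sec:string} deduces Theorem~\ref{thm:small} from it. In Section~\ref{sec:cycles} we show that the short cycles of a planar graph can be given bounded fillings by passing to a planar quotient. This is used in Section~\ref{sec:upper} to prove Theorem~\ref{thm:optimal}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

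\begin{remark}
As in \cite{CCTZ,Davies}, we obtain a planar graph by contracting connected sets of a planar graph that carries the strings. Cutting along geodesics and dividing their neighbourhoods into clusters goes back to \cite{BLT,CCLMST}, and was adapted to strings in \cite{CCTZ}. Our recursion on regions with two sides follows the isometric path decompositions of \cite{HOQRS}. The savings come from three changes. We join each geodesic directly to earlier ones by short paths, we attach a string to two clusters, and we give each cluster a string of its own. The filling argument for Theorem~\ref{thm:optimal} has no counterpart in \cite{CCTZ,Davies}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Components can be treated separately, so we always assume that $S$ is connected. A vertex set is \emph{connected} if it induces a connected subgraph. Two vertex sets \emph{meet} if they share a vertex, and \emph{touch} if an edge joins them. Of an $(M,A)$-quasi-isometry $\varphi$ we need only the inequalities $M^{-1}d(u,v)-A\le d(\varphi(u),\varphi(v))\le Md(u,v)+A$.

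We use two standard facts. The finite string graphs are exactly the intersection graphs of connected vertex sets in finite planar graphs \cite[Lemma~1.4]{Lee}. A countable graph is planar if all of its finite subgraphs are \cite{DS}.

Let $\kappa\in\{0,1\}$. A \emph{$(D,\kappa)$-sketch} of $S$ consists of a planar graph $Q$ and, for each $s\in V(S)$, a set $\tau(s)$ of one vertex or two adjacent vertices of $Q$, such that
\begin{itemize}
\item $d_Q(\tau(s),\tau(t))\le\kappa$ for every edge $st$ of $S$, and
\item $d_S(s,t)\le D$ whenever $d_Q(\tau(s),\tau(t))\le1$.
\end{itemize}

\begin{proposition}\label{prop:sketch}
If a countable graph $S$ has a $(D,\kappa)$-sketch, then there is a planar graph $G$ on $V(S)$ with $\frac1Dd_S\le d_G\le(\kappa+1)d_S+1$.
\end{proposition}

\begin{proof}
Delete the vertices of $Q$ that lie in no $\tau(s)$. Add each $s\in V(S)$ as a new vertex with neighbourhood $\tau(s)$. This preserves planarity, because $\tau(s)$ is a vertex or an edge. Now contract each $x\in V(Q)$ into some $s$ with $x\in\tau(s)$, and let $G$ be the resulting planar graph. Every edge $st$ of $G$ satisfies $d_Q(\tau(s),\tau(t))\le1$, which gives the lower bound.

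A path $s_0\dots s_k$ in $S$ can be followed using one edge at each end, at most $\kappa$ edges from each $\tau(s_i)$ to the next, and at most one edge inside $\tau(s_i)$ for $0<i<k$. The total is at most $(\kappa+1)k+1$.
\end{proof}

\begin{lemma}\label{lem:compact}
If every finite connected string graph has a $(D,\kappa)$-sketch, then so does every countable string graph.
\end{lemma}

\begin{proof}
Exhaust $S$ by finite connected induced subgraphs $S_n$ with sketches $(Q_n,\tau_n)$. Write $\tau_n(s)=\{x_n(s,1),x_n(s,2)\}$, allowing repetition. By a diagonal argument, we may assume that for any two symbols $(s,i)$ and $(t,j)$, the vertices $x_n(s,i)$ and $x_n(t,j)$ are eventually always equal, eventually always adjacent, or eventually always neither. Form $Q$ from the symbols by identifying the pairs of the first kind and joining those of the second. Every finite subgraph of $Q$ appears in some $Q_n$, so $Q$ is planar. With $\tau(s)=\{(s,1),(s,2)\}$, both conditions pass to the limit, since $d_S\le d_{S_n}$.
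\end{proof}

The following familiar observation drives the recursion in the next section.

\begin{lemma}\label{lem:sep}
Let $K,X,Z$ be disjoint connected sets in a finite planar graph. Suppose that $K$ touches both $X$ and $Z$, and that $X\cup Z$ lies in a connected set disjoint from $K$. Then there are $\alpha,\omega\in K$, both with neighbours in $X$, such that every $\alpha$--$\omega$ path in $K$ meets every connected subset of $K$ that touches both $X$ and $Z$.
\end{lemma}

\begin{proof}
Contract $X$ and $Z$ to vertices $x$ and $z$. Shrink an $x$--$z$ path avoiding $K$ to a single edge $xz$, discarding the other edges at its internal vertices. Delete parallel edges and fix a plane drawing. List the edges from $x$ to $K$ in their cyclic order around $x$, starting after $xz$. Let $x\alpha$ and $x\omega$ be the first and the last. If $\alpha=\omega$, there is nothing to prove.

Otherwise an $\alpha$--$\omega$ path $P$ in $K$ forms a cycle with $x$. The edge $xz$ leaves this cycle on one side, and the remaining edges from $x$ to $K$ leave it on the other. So the neighbours of $x$ in $K\setminus P$ and those of $z$ lie on opposite sides.
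\end{proof}

\section{Columns}\label{sec:columns}

Fix a finite connected string graph $S$. We regard its vertices as connected sets, called \emph{strings}, in a finite planar graph $\Gamma$.

We shall construct disjoint connected sets of $\Gamma$, called \emph{hubs}. A hub may gain vertices but never loses any. A vertex is \emph{free} if it is in no hub. A \emph{piece} of a string is a component of its free part, and pieces of different strings are regarded as different. A piece of $s$ \emph{leans on} a vertex $v$ if $v\in s$ lies in a hub and has a neighbour in the piece. We then also say that it leans on any set containing $v$. If a piece loses vertices to hubs, then every piece that remains of it leans on a lost vertex.

The construction proceeds in rounds. Each round creates a \emph{column}, that is, a sequence of hubs in which consecutive hubs touch. We use the same letter for a column and for the union of its hubs. Every string is \emph{fresh} until some column becomes its \emph{owner}. Between rounds, fresh strings are disjoint from all hubs, and the union of all hubs is connected or empty.

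A \emph{domain} is a set $\D$ of pieces with connected intersection graph, together with an \emph{old side} $X$ and a \emph{new side} $Z$, each a column or empty. Its members are fresh strings, of which there is at least one, and pieces of owned strings, which are divided into \emph{debts} and \emph{links}. We require the following.
\begin{enumerate}
\item[(D1)] Every piece that meets a fresh string of $\D$ belongs to $\D$. The debts are exactly those such pieces that are not fresh.
\item[(D2)] Every link leans on $Z$ and meets a debt.
\item[(D3)] Every debt is owned by $X$ or by $Z$. A debt owned by $X$ leans on $X$. A debt owned by $Z$ leans on $Z$ or meets a link.
\end{enumerate}
We maintain a collection of domains whose unions are disjoint, such that every fresh string belongs to one of them. At first there is a single domain, consisting of all strings, with both sides empty. A round takes a domain $\D$, creates a column $W$ inside it, and replaces $\D$ by domains made of what remains of its members.

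Let $d_W$ denote distance in the intersection graph of $\D$. When applying $d_W$ to a later piece, we replace that piece by the member of $\D$ from which it descends. Each hub $w$ of $W$ has a \emph{centre} $c(w)\in\D$. It has \emph{radius at most $r$} if each of its vertices lies in some $q\in\D$ with $d_W(q,c(w))\le r$. In that case
\begin{equation}\label{eq:radius}
d_W(q,c(w))\le r+1\quad\text{for every piece $q$ descending from $\D$ that meets or leans on $w$,}
\end{equation}
because the ancestor of $q$ in $\D$ contains a vertex of $w$.

The hubs of a column are alternately \emph{odd} and \emph{even}. Their radii will be bounded as follows.
\begin{center}
\begin{tabular}{l|cccc}
 & after Step 1 & after Step 2 & after Step 3 & at the end\\ \hline
even & 14 & 22 & 25 & 27\\
odd & 19 & 23 & 26 & 27
\end{tabular}
\end{center}
The last increase occurs in the rounds where the column is the new side. A column does not change in any other later round.

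We now describe the round for a domain $\D$ with sides $X,Z$ and union $K$.

\paragraph{Step 1: a separating geodesic.}
If $K$ touches both sides, choose $\alpha,\omega$ by Lemma~\ref{lem:sep}. Otherwise take $\alpha=\omega\in K$, with a neighbour in a side unless this is the first round. This is possible, because after the first round the connectivity of $S$ ensures that $\D$ has a debt.

Let $c_0,\dots,c_n$ be a shortest sequence in $\D$ with $\alpha\in c_0$, $\omega\in c_n$, and consecutive members meeting. Then $d_W(c_i,c_j)=|i-j|$. Walk from $\alpha$ inside $c_0$ until first reaching $c_1$, then inside $c_1$ until first reaching $c_2$, and so on. This gives an $\alpha$--$\omega$ path $P$, divided into consecutive non-empty subpaths $P_i\subseteq c_i$.

Put $m_1=\min(n\bmod34,\,19)$ and $m_k=m_1+34(k-1)$. For each $k$ with $m_k\le n$, create a hub $w_k$ with centre $c_{m_k}$. It receives the $P_i$ with $|i-m_k|\le19$ if $k$ is odd, and those with $|i-m_k|\le14$ if $k$ is even. These hubs partition $P$, and they form the column $W$. By the choice of $\alpha$, the union of all hubs is connected.

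By (D1) and (D2), a path of at most three members of $\D$ leads from $c_{m_k}$ to a fresh string. Call this string the \emph{label} of $w_k$, and add these members to $w_k$. They meet $P_i$ only when $|i-m_k|\le3$, and those chosen for different $k$ are disjoint. So the hubs remain disjoint and connected, with the stated radii.

\paragraph{Step 2: absorption.}
Let the even hubs of $W$, the odd hubs of $W$, the even hubs of $Z$, and the odd hubs of $Z$ form \emph{classes} $1,2,3,4$ respectively. Let $\cP$ be a set of pieces descending from $\D$, each leaning on a hub of class at most $j$. We define a procedure $A_j(\cP)$ that puts all their vertices, and no others, into hubs of class at most $j$. The procedure $A_0$ does nothing. For $j\ge1$, do the following.
\begin{enumerate}
\item[(a)] Run $A_{j-1}$ on the members of $\cP$ that lean on a hub of class less than $j$.
\item[(b)] For each hub $h$ of class $j$, let $U_h$ be the union of the other members of $\cP$ that lean on $h$. Add to $h$ all free vertices of $U_h$ that can be reached from $h$ through free vertices of $U_h$.
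\item[(c)] Run $A_{j-1}$ on the pieces that remain of the members of $\cP$.
\end{enumerate}
By \eqref{eq:radius} and induction, $A_j$ raises the radius bound for class $i\le j$ by at most $2^{j-i}$. Centres of distinct hubs of one class are at distance at least $68$. So while the radii are at most $27$, the sets $U_h$ in (b) are pairwise disjoint.

To justify (c), let $f'$ be a remaining piece of a member $f\subseteq U_h$ that leans on $h$. Then $f'\ne f$, as otherwise (b) would have absorbed it. So $f'$ leans on a vertex $v\in f$ absorbed during this call. This vertex is not in $h$, again by (b). It is not in another hub of class $j$, by disjointness. Hence it lies in a hub of class less than $j$, as required.

We run $A_4$ on what remains of the links and of the members of $\D$ that meet $W$. All these pieces lean on $W$ or $Z$. The radius bounds of the four classes rise by $8,4,2,1$, as in the table. The column $Z$ may be the new side of several domains, but the increases do not accumulate: no piece descending from $\D$ leans on a vertex that $Z$ gained in another domain.

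Let $W^0$ be the column $W$ at this point. Every vertex that $Z$ has just gained is joined to the previous $Z$ through such vertices, and they all lie in $K\setminus P$. So the choice of $P$ gives the following, for the enlarged $Z$.
\begin{equation}\label{eq:sep}
\text{No connected subset of $K\setminus P$ that touches $X$ can meet or touch $Z$.}
\end{equation}
The procedure $A_4$ begins by running $A_2$ on all the given pieces that lean on $W$. Hence every member of $\D$ that meets $P$ lies in $W^0$, and $Z$ gains only vertices of links. In particular $Z$ gains no vertex of a fresh string. By \eqref{eq:sep}, it gains no vertex of a debt owned by $X$.

\paragraph{Step 3: rungs.}
Let $Y\in\{X,Z\}$. A \emph{$Y$-route} is a sequence $(q_1,\dots,q_j)$ in $\D$, with $j\le3$, such that consecutive members meet, $q_1$ meets $W^0$, and $q_j$ meets or leans on $Y$. A \emph{$Y$-rung} along this route is a path from $q_1\cap W^0$ to $Y$ whose internal vertices are free. It must lie in $q_1\cup\dots\cup q_j$, except that its last vertex may be one on which $q_j$ leans.

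Some final segment of every route carries a rung. Indeed, start from the last $q_i$ that meets $W^0$, and take a minimal path from $W^0$ to $Y$ along $q_i,\dots,q_j$. Its interior avoids $W^0$ and $Y$. If $Y=X$, it also avoids $Z$, by \eqref{eq:sep}. No other column meets $K$.

Choose a maximal set of rungs with pairwise disjoint interiors, and fix a route for each. Add the interior of each chosen rung to the hub containing its first vertex. This raises the radius bounds in $W$ by at most $3$. By \eqref{eq:sep}, an $X$-rung and a $Z$-rung never share an internal vertex. So maximality gives:
\begin{equation}\label{eq:rung}
\text{every $Y$-route has a member that meets a chosen $Y$-rung.}
\end{equation}

\paragraph{Step 4: new domains.}
Call a piece \emph{stale} if it remains of a debt of $\D$ and does not lean on its owner. The column $W$ becomes the owner of every fresh string that meets $W$ or a stale piece. In particular, it owns all its labels.

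Take the strings of $\D$ that are still fresh. As debts, take the pieces of owned strings that meet them. As links, take the stale pieces that meet these debts. Replace $\D$ by the components of the intersection graph of this family.

\begin{lemma}\label{lem:domain}
Every stale piece leans on a vertex of $W$ that lies in the debt from which it remains. Each of the components above is a domain with new side $W$ and with old side $X$, $Z$, or empty.
\end{lemma}

\begin{proof}
All links of $\D$ have been absorbed. So a debt of $\D$ that lost no vertex met no link, and it leans on its owner by (D3). A debt that lost vertices lost them only to $W$ or to its owner, by the end of Step 2. This proves the first assertion.

No stale piece meets a string that is still fresh, so (D1) and (D2) hold. A new debt owned by $W$ either remains of a fresh string that lost vertices to $W$, and then leans on $W$, or is a whole string that meets a stale piece, which is then a link. Every other new debt is owned by $X$ or $Z$. It is not stale, so it leans on its owner. By \eqref{eq:sep}, the owners $X$ and $Z$ do not both occur in one component. This gives (D3).
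\end{proof}

Each round gives at least one string an owner. So the construction ends, with every string owned.

\section{String graphs}\label{sec:string}

Let $Q$ be the graph on the hubs in which we join consecutive hubs of each column, and join the two hubs containing the ends of each chosen rung. Then $Q$ is a minor of $\Gamma$, so it is planar. For a string $s$ with owner $W$, put
\[
\tau(s)=\{w : w\text{ is a hub of }W\text{ and }d_W(s,c(w))\le33\}.
\]

\begin{theorem}\label{thm:sketch}
The pair $(Q,\tau)$ is a $(120,1)$-sketch of $S$.
\end{theorem}

\begin{proof}
Let $t$ be owned by $W$, and use the notation of the round that created $W$. By Step 4 and Lemma~\ref{lem:domain}, some $q\in\D$ meets both $t$ and $W$, where possibly $q=t$. So $d_W(t,c(w))\le29$ for some hub $w$, and $\tau(t)$ is non-empty. Non-consecutive centres are at distance at least $68$, so $\tau(t)$ is one hub or two consecutive hubs.

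Let $st$ be an edge of $S$. If $s$ is also owned by $W$, then the hub $w$ above lies in both $\tau(s)$ and $\tau(t)$. So we may assume that $s$ received its owner earlier than $t$. By (D1) and (D3), its owner is some $Y\in\{X,Z\}$, and some debt $p\subseteq s$ meets $t$. We claim that a member of $\D$ within distance $2$ of both $p$ and $t$ meets a chosen $Y$-rung.

Suppose first that after Step 2 the debt $p$ neither meets nor leans on $Y$. Then $Y=Z$ and $p$ meets a link $q'$. As $q'\subseteq W^0\cup Z$, their common vertex lies in $W^0$. So $(q')$ is a $Z$-route, and \eqref{eq:rung} proves the claim.

Now suppose that $p$ meets or leans on $Y$. If one of $q,t,p$ meets $W^0$, then a final segment of $(q,t,p)$ is a $Y$-route, and \eqref{eq:rung} applies again. Otherwise $q\cup t\cup p$ avoids $P$, and $q$ meets the interior of a chosen rung. This is a $Y$-rung by \eqref{eq:sep}. The claim follows.

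Let this rung run from the hub $w'$ of $W$ to the hub $y$ of $Y$. Every member of its route is within distance $2+1+2=5$ of both $p$ and $t$. One member meets $w'$, and one meets or leans on $y$. Passing to ancestors does not increase distances, and the ancestor of $p$ in the round of $Y$ is $s$. So \eqref{eq:radius} gives
\[
d_W(t,c(w'))\le5+28=33\qquad\text{and}\qquad d_Y(s,c(y))\le33.
\]
Thus $w'\in\tau(t)$ and $y\in\tau(s)$ are adjacent in $Q$.

For the second condition, let $\hat c(w)$ be the string of which $c(w)$ is a piece. For consecutive hubs of a column, these strings are within distance $34$ in $S$. A rung from $w$ to $y$ starts in $W^0$, where the radii are at most $23$, so
\begin{equation}\label{eq:54}
d_S(\hat c(w),\hat c(y))\le(23+1)+2+(27+1)=54.
\end{equation}
Also $d_S(s,\hat c(w))\le33$ for $w\in\tau(s)$. The condition therefore holds with $D=33+54+33=120$.
\end{proof}

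\begin{proof}[Proof of Theorem~\ref{thm:small}]
The countable case follows from Theorem~\ref{thm:sketch}, Lemma~\ref{lem:compact}, and Proposition~\ref{prop:sketch}.

If $S$ is finite, identify each hub of $Q$ with its label, and join every other string $s$ to $\tau(s)$. Distinct hubs have distinct labels, so this gives a planar graph $G$ on $V(S)$. The label of $w$ is within distance $2$ of $\hat c(w)$. By \eqref{eq:54}, the ends of every edge of $G$ are therefore within distance $58$ in $S$. If $s$ is the label of $w$, then $w\in\tau(s)$. So every string $s$ is within distance $1$ in $G$ of each hub in $\tau(s)$, and $d_G\le2d_S+1$ follows as in Proposition~\ref{prop:sketch}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:emulator}]
Give the edges of $Q$ weight $54$. Add each string $s$ as a new vertex, joined to $\tau(s)$ by edges of weight $33$. Replacing each hub $w$ by $\hat c(w)$ shows that $d_H\ge d_S$. Adjacent strings are at distance at most $120$ in $H$.
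\end{proof}

\section{Short cycles}\label{sec:cycles}

For a finite graph $Q$, let $\Delta(Q)$ be the set of probability vectors on $V(Q)$ supported on a clique with at most three vertices, with the $\ell_1$ metric. This is the $2$-dimensional complex obtained by filling all triangles of $Q$.

A short cycle of a plane triangulation may have many vertices on both sides, and then it need not have a small filling. The next lemma removes this obstacle.

\begin{lemma}\label{lem:fill}
There is a constant $N$ with the following property. For every finite plane triangulation $T$, there are a planar graph $Q$ and a map $\pi\colon V(T)\to V(Q)$ such that
\begin{enumerate}
\item[(i)] $d_Q(\pi(u),\pi(v))\le d_T(u,v)\le45\,(d_Q(\pi(u),\pi(v))+1)$ for all $u,v\in V(T)$, and
\item[(ii)] the image of each closed walk of length at most $9$ is null-homotopic in $\Delta(J)$, for some subgraph $J\subseteq Q$ with at most $N$ vertices.
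\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{disc} is the closed bounded region enclosed by a cycle of length at most $9$. A set of faces is \emph{connected} if it is connected in the dual graph. Its perimeter, written $\per$, is the number of edges with exactly one side in the set.

\medskip\noindent\emph{Dividing a disc.}
Call a face of a disc $\Omega$ \emph{deep} if it has no vertex on $\partial\Omega$. Partition the deep faces into as few \emph{parts} as possible, each connected and of perimeter at most $9$.

Every part is a disc. Indeed, the faces of $T$ that are not deep faces of $\Omega$ form a connected set containing the outer face. If the complement of a part had a component avoiding this set, then that component would be a union of parts. Merging it with the given part would reduce the number of parts without increasing the perimeter. So the part and its complement are both connected, and their common boundary is a cycle.

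We claim that
\begin{equation}\label{eq:90}
\text{a set $A$ of deep faces with $\per(A)\le9$ meets at most $90$ parts.}
\end{equation}
A part with faces both in and outside $A$ contains both sides of a boundary edge of $A$, so there are at most $9$ such parts. Start with $A'=A$ and consider these parts $F$ in turn. The standard cut inequality
\[
\per(A'\setminus F)+\per(F\setminus A')\le\per(A')+\per(F)\le18
\]
lets us replace either $A'$ by $A'\setminus F$, or $F$ by $F\setminus A'$, keeping all perimeters at most $9$. At the end, the union of the parts meeting $A$ has been partitioned into at most $10$ sets of perimeter at most $9$. Each has at most $9$ components, again of perimeter at most $9$. Minimality of the partition now gives \eqref{eq:90}.

Cut each part along its chords into at most $7$ discs. Those that have an interior vertex are the \emph{children} of $\Omega$. Starting from the disc $\Omega_0$ bounded by the outer triangle, and repeatedly taking children, we obtain a finite tree of discs.

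\medskip\noindent\emph{The quotient.}
The \emph{skeleton} of $\Omega$ consists of the vertices and edges of $\Omega$ that are not interior to a child. Let $R_\Omega$ be the set of vertices within distance $20$ of $\partial\Omega$ in the skeleton. This set is connected and has diameter at most $44$.

Introduce a symbol $\rho_\Omega$ for each disc of the tree. Let $\pi_\Omega$ send $R_\Omega$ and all vertices outside $\Omega$ to $\rho_\Omega$, send the interior vertices of each child $F$ to $\rho_F$, and fix all other vertices. Let $B_\Omega$ be the quotient of $T$ under $\pi_\Omega$. It is planar: children have no chords, so we can draw $\rho_F$ inside $F$ and then contract $R_\Omega$.

Let $Q$ be the union of the graphs $B_\Omega$. They are glued in a tree-like way at the single vertices $\rho_F$, so $Q$ is planar. Put $\pi(v)=\pi_\Omega(v)$, where $\Omega$ is the smallest disc of the tree with $v$ in its interior, or $\Omega_0$ if there is none.

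Suppose that the ends of an edge $uv$ use different discs in this definition. Then, up to symmetry, $v$ uses a child $F$ of some $\Omega$, and $u\in\partial F$ uses $\Omega$. The edge $uv$ lies in the skeleton of $F$, so $\pi(v)=\rho_F=\pi_\Omega(v)$. Thus $\pi$ sends every edge to an edge or a vertex.

Conversely, suppose that $uv$ is an edge with $\pi_\Omega(u)\ne\pi_\Omega(v)$. Then both ends are interior to $\Omega$, and an end that is interior to a child $F$ has a neighbour on $\partial F$. Hence $\pi$ agrees with $\pi_\Omega$ on both ends. So every edge of $Q$ is the image of an edge. As the fibres of $\pi$ have diameter at most $44$, we get (i). Note also that collapsing everything outside $B_\Omega$ to the vertices where it is attached turns $\pi$ into $\pi_\Omega$.

\medskip\noindent\emph{Fillings.}
A closed walk of length at most $9$ decomposes into at most three cycles, together with edges traversed back and forth. So it suffices to prove (ii) for a cycle $O$.

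Suppose that $O$ is not contained in the interior of $\Omega$. Each vertex of $O$ in the skeleton of $\Omega$ is joined to $\partial\Omega$ by a subpath of $O$ inside $\Omega$. A passage through a child uses at least two edges, and can be replaced by at most four edges of the boundary of that child. So the vertex lies in $R_\Omega$. Hence $\pi_\Omega(O)$ lies in a star with centre $\rho_\Omega$. If instead $O$ is interior to a child of $\Omega$, then $\pi_\Omega(O)$ is a single vertex.

This leaves at most one disc $\Omega$, the smallest with $O$ in its interior. If there is none, then $\pi(O)$ is a closed walk in a tree. Otherwise $\pi(O)$ is obtained from $\pi_\Omega(O)$ by inserting closed walks in trees. The faces inside $O$ are deep in $\Omega$, so they meet at most $90$ parts by \eqref{eq:90}. The image of a part under $\pi_\Omega$ has at most $9+7$ vertices. The image of the disc bounded by $O$ is therefore a null-homotopy of $\pi_\Omega(O)$ using at most $1440$ vertices.
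\end{proof}

\section{The upper constant}\label{sec:upper}

We shall map $S$ to a complex $\Delta(Q)$, with $Q$ planar, so that adjacent vertices have very close images. Keeping the two largest coordinates then gives a sketch with $\kappa=0$. The first stage is the usual map to the nerve of a cover \cite{Gromov}.

The cover comes from the following statement, which says that string graphs have Assouad--Nagata dimension at most $2$. For planar graphs it is proved in \cite{Bonamy,JL}. Davies \cite{Davies} deduced it for string graphs, and it follows in the same way from Theorem~\ref{thm:small}.

\begin{theorem}\label{thm:AN}
There is an integer $c$ such that, for every $R\ge1$, the vertices of every finite string graph can be covered by three families of sets of diameter at most $cR$, with distinct sets of one family at distance more than $2R$.
\end{theorem}

\begin{theorem}\label{thm:zero}
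There is a constant $C$ such that every finite connected string graph has a $(C,0)$-sketch.
\end{theorem}

\begin{proof}
We first fix the constants. Let $N$ be as in Lemma~\ref{lem:fill}. Consider a graph $J$ with at most $N$ vertices, and a closed walk that is null-homotopic in $\Delta(J)$ and is made of three walks of at most three steps each. Steps may be stationary. Traversing these three walks uniformly defines a map from the boundary of the standard $2$-simplex to $\Delta(J)$. It extends to a piecewise linear, and hence Lipschitz, map of the simplex. There are only finitely many such configurations up to isomorphism. So one integer $\Lambda\ge3$ serves as a Lipschitz constant for all of them. Put $R=120\Lambda$ and $k=(c+1)R$.

Let $S$ be a finite connected string graph. We may assume that it has at least three vertices. The power $S^{2k+1}$ is a string graph, as we can replace each string by the union of the strings within distance $k$ of it. Let $G$ be the planar graph given by Theorem~\ref{thm:small} for this power.

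Extend $G$ to a triangulation $T$ without changing distances. To do so, in a face with boundary walk $v_1^0\dots v_m^0$, insert nested cycles $v_1^j\dots v_m^j$ for $1\le j\le|V(G)|$. Add the edges $v_i^jv_i^{j+1}$ and $v_i^jv_{i+1}^{j+1}$, and join a new vertex to the innermost cycle. Apply Lemma~\ref{lem:fill} to $T$ to obtain $Q$ and $\pi$. For $u,v\in V(S)$ we have
\begin{equation}\label{eq:lowerQ}
d_S(u,v)\le58(2k+1)\cdot45\,\bigl(d_Q(\pi(u),\pi(v))+1\bigr).
\end{equation}

Let $\mathcal U$ be the cover given by Theorem~\ref{thm:AN}, and pick $u_U\in U$ for each $U\in\mathcal U$. Define $g(s)\in\mathbb R^{\mathcal U}$ by
\[
g(s)_U=\max\{0,\,R-d_S(s,U)\}.
\]
This vector has at most three non-zero coordinates, and $\|g(s)\|_1\ge R$. Let $\mathcal N$ be the simplicial complex generated by the supports of these vectors, and let $\psi(s)=g(s)/\|g(s)\|_1\in\mathcal N$.

If $g(s)_U>0$, then $d_S(s,u_U)\le k$. So for each edge $UU'$ of $\mathcal N$, we can fix a path of length at most $3$ from $u_U$ to $u_{U'}$ in $T$. Define $\Phi\colon\mathcal N\to\Delta(Q)$ by sending $U$ to $\pi(u_U)$, and each edge along the image of its path. By Lemma~\ref{lem:fill}(ii), we can extend $\Phi$ over the triangles so that it is $\Lambda$-Lipschitz on every simplex. Put $f=\Phi\circ\psi$.

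Let $st$ be an edge of $S$, and let $m$ be the coordinatewise minimum of $g(s)$ and $g(t)$. Then $\|g(s)-m\|_1\le3$. So $m/\|m\|_1$ is within distance $6/R$ of $\psi(s)$, and these two points lie in a common simplex. The same holds for $t$. Therefore
\[
\|f(s)-f(t)\|_1\le\frac{12\Lambda}{R}=\frac1{10}.
\]

Let $\tau(s)$ consist of the two largest positive coordinates of $f(s)$, with ties broken arbitrarily, or of the only one if there is just one. This is a vertex or an edge of $Q$.

Suppose that $\tau(s)\cap\tau(t)=\emptyset$ for an edge $st$. Choose $x\in\tau(s)$ with $f(s)_x\ge\frac13$. Then $f(t)_x\ge\frac13-\frac1{10}$ but $x\notin\tau(t)$. So $\tau(t)$ has two elements, and $f(t)$ is at least $\frac13-\frac1{10}$ at both. It follows that $f(s)$ is positive at both. As neither lies in $\tau(s)$, the vector $f(s)$ has at least four positive coordinates, a contradiction. Hence $\tau(s)$ meets $\tau(t)$.

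Finally, let $s,t$ be any vertices with $d_Q(\tau(s),\tau(t))\le1$. Choose $U,U'$ with $g(s)_U>0$ and $g(t)_{U'}>0$. The image of a simplex under $\Phi$ is connected and uses at most $N$ vertices. So $d_Q(\pi(u_U),\pi(u_{U'}))\le2N+1$. By \eqref{eq:lowerQ},
\[
d_S(s,t)\le2k+58(2k+1)\cdot45\,(2N+2),
\]
which is an absolute constant.
\end{proof}

Theorem~\ref{thm:optimal} now follows from Lemma~\ref{lem:compact} and Proposition~\ref{prop:sketch}.

\begin{proof}[Proof of Corollary~\ref{cor:quasi}]
Let $\varphi$ be an $(M,A)$-quasi-isometry from $S$ to a countable planar graph $H$, and let $j\ge M+A$ be odd. The power $H^j$ is a string graph, so it has a $(C,0)$-sketch $(Q,\tau)$. Then $(Q,\tau\circ\varphi)$ is an $(M(jC+A),0)$-sketch of $S$, and Proposition~\ref{prop:sketch} applies.
\end{proof}

\section{The lower constant}\label{sec:lower}

Our example has a few strings that cross each other many times. Each crossing forces the planar graph to use one of the two strings involved, and there are not enough of them. We extract a minor by the standard fat minor argument (see \cite{GP}).

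\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $\beta$ is a positive integer. The \emph{core} of $S$ consists of two cliques $\{a_1,\dots,a_{21}\}$ and $\{b_1,\dots,b_{21}\}$, together with the edges $a_jb_j$. For each of the $210$ pairs $j<k$, add a wheel with rim $r_1,\dots,r_8$. Join its rim vertices, in order, to
\[
a_j,\ b_j,\ a_j,\ b_j,\ b_k,\ a_k,\ b_k,\ a_k
\]
by eight edges, called \emph{legs}. Subdivide every wheel edge and every leg into a path of length $100\beta$. This defines $S$.

To see that $S$ is a string graph, let every $a_j$ contain the half-plane $x\le-2$, and every $b_j$ the half-plane $x\ge2$. Reserve a separate horizontal band for each pair $j<k$, with coordinates $0\le y\le10$. In it, add to $a_j$ the segment from $(-2,0)$ to $(1,3)$, and to $b_j$ the segment from $(2,0)$ to $(-1,3)$. Add the reflections of these segments in the line $y=5$ to $a_k$ and $b_k$. The boundary of the region between the two crossings runs along the segments in the cyclic order displayed above. So the subdivided wheel and its legs can be drawn in this region without crossings. Represent each of their vertices by its incident half-edges, giving the whole last edge of each leg to its end outside the core.

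Suppose that a planar graph $G$ satisfies $\frac12d_S\le d_G\le\beta d_S$. Every connected set $Y$ of $S$ lies in a connected set $Y^+$ of $G$ whose vertices are within distance $2\beta$ of $Y$ in $S$. For a vertex $x$ of an unsubdivided wheel, let $B_x$ be the ball of radius $10\beta$ around $x$ in $S$. For a wheel edge or leg $e$, let $P_e$ be the part of its path at distance at least $10\beta$ from all such vertices $x$.

Any two of these sets are more than $4\beta$ apart, unless they belong to an incident vertex and edge, or to two legs. So the sets $B_x^+$, joined by paths in the sets $P_e^+$ for wheel edges $e$, form disjoint minor models of all the wheels in $G$. These models avoid the core.

Consider a leg $e$ from a rim vertex $r$ to a core vertex $z$. Choose a minimal path in $G[P_e^+]$ from $B_r^+$ to the core. It starts on $e$, and its interior avoids all the wheel models. Two non-core vertices on different legs are within distance $2$ in $S$ only if they are adjacent to the same core vertex. So until its last vertex, the path stays on legs that end at $z$. Its last vertex therefore lies in the closed neighbourhood $N_S[z]$. Moreover, two such paths share an internal vertex only if they have the same $z$.

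Take these paths in turn, stopping each when it first meets the interior of an earlier stopped path. Contract their interiors into the core vertices to which they lead. We obtain a planar minor of $G$ containing the $42$ core vertices and the $210$ wheels. In it, a rim vertex whose leg ends at $z$ is adjacent to a core vertex in $N_S[z]$, which we call its \emph{root}.

Contracting each wheel gives a bipartite planar graph between the wheels and their roots. By Euler's formula, at most $2\cdot42-4=80$ wheels have three or more distinct roots.

Now consider a wheel, for a pair $j<k$, with at most two roots. We have $N_S[a_j]\cap N_S[b_j]=\{a_j,b_j\}$. If no root lies in this set, then $r_1,r_3$ share one root and $r_2,r_4$ share the other. Together with the wheel, this gives a $K_5$ minor. So one root lies in $\{a_j,b_j\}$, and likewise one lies in $\{a_k,b_k\}$. Different such wheels therefore have different pairs of roots. These pairs are the edges of a planar graph on the core, so there are at most $3\cdot42-6=120$ of them.

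Hence there are at most $80+120<210$ wheels, a contradiction.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{Biniaz}
A. Biniaz, \emph{Plane hop spanners for unit disk graphs: simpler and better}, Comput. Geom. \textbf{89} (2020), 101622.

\bibitem{Bonamy}
M. Bonamy, N. Bousquet, L. Esperet, C. Groenland, C.-H. Liu, F. Pirot, and A. Scott, \emph{Asymptotic dimension of minor-closed families and Assouad--Nagata dimension of surfaces}, J. Eur. Math. Soc. \textbf{26} (2024), 3739--3791.

\bibitem{BLT}
C. Busch, R. LaFortune, and S. Tirthapura, \emph{Sparse covers for planar graphs and graphs that exclude a fixed minor}, Algorithmica \textbf{69} (2014), 658--684.

\bibitem{CCLMST}
H.-C. Chang, J. Conroy, H. Le, L. Milenkovi\'c, S. Solomon, and C. Than, \emph{Covering planar metrics (and beyond): $O(1)$ trees suffice}, FOCS 2023, 2231--2261.

\bibitem{CCTZ}
H.-C. Chang, J. Conroy, Z. Tan, and D. W. Zheng, \emph{Cutting planarians: planar emulators for string graphs}, STOC 2026, 2140--2151; arXiv:2510.21700.

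\bibitem{Davies}
J. Davies, \emph{String graphs are quasi-isometric to planar graphs}, arXiv:2510.19602.

\bibitem{DRSW}
J. Davies, P. Rz\k{a}\.zewski, J. Spalding-Jamieson, and B. Walczak, \emph{Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs}, arXiv:2610.23792.

\bibitem{DS}
G. A. Dirac and S. Schuster, \emph{A theorem of Kuratowski}, Indag. Math. \textbf{16} (1954), 343--348.

\bibitem{GM}
A. Georgakopoulos and C. Molinari, \emph{Quasi-isometries, contractions, and intersection graphs}, arXiv:2608.10164.

\bibitem{GP}
A. Georgakopoulos and P. Papasoglu, \emph{Graph minors and metric spaces}, arXiv:2305.07456.

\bibitem{Gromov}
M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. \textbf{182}, Cambridge University Press, 1993.

\bibitem{HOQRS}
J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich, and S. Siebertz, \emph{On the generalised colouring numbers of graphs that exclude a fixed minor}, European J. Combin. \textbf{66} (2017), 129--144.

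\bibitem{JL}
M. J{\o}rgensen and U. Lang, \emph{Geodesic spaces of low Nagata dimension}, Ann. Fenn. Math. \textbf{47} (2022), 83--88.

\bibitem{Lee}
J. R. Lee, \emph{Separators in region intersection graphs}, arXiv:1608.01612.

\end{thebibliography}}

\end{document}
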